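\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\dc}{d_{\mathrm{crit}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Density Tur\'an Theorem for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d_\ell(K_k^{(r)})$ be the least $d$ such that every $\ell$-partite $r$-uniform hypergraph with density greater than $d$ between any $r$ parts contains a clique on $k$ vertices. For graphs, the problem of finding this number goes back to Bollob\'as. We prove that, for every fixed $r\ge2$ and $k\to\infty$,
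\[
1-d_\ell(K_k^{(r)})=(1+o(1))\left(1-\tfrac1r\right)^{r-1}\tbinom{k-1}{r-1}^{-1}
\]
if and only if $\ell=(1+o(1))k$. We also determine asymptotically the critical density of every $r$-uniform hypergraph whose codegrees are small compared with its maximum degree.

Behind these results is a version of the Lov\'asz local lemma for events that each depend on $r$ independent variables. It is asymptotically best possible for every prescription of the probabilities in which the events sharing any two variables have small total probability.
\end{abstract}

\section{Introduction}
Tur\'an-type problems ask how dense a graph or hypergraph can be without containing a given subgraph. In the multipartite version, proposed for graphs by Bollob\'as \cite{Bol}, the host graph is divided into parts and the density is prescribed separately between every two of them. With many parts, this is close to the ordinary Tur\'an problem. With few parts, it becomes a question about the best possible form of the local lemma. In this paper we answer the second question asymptotically, in every uniformity. We first review what is known.

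\subsection{Background}
An $r$-uniform hypergraph, or \emph{$r$-graph}, is \emph{$\ell$-partite} with non-empty parts $V_1,\ldots,V_\ell$ if no edge meets a part twice. For $e\in\binom{[\ell]}{r}$, its \emph{density on $e$} is the proportion of tuples in $\prod_{i\in e}V_i$ that are edges. Given an $r$-graph $H$ and $\ell\ge v(H)$, let $d_\ell(H)$ be the least $d$ such that every $\ell$-partite $r$-graph with all densities greater than $d$ contains $H$.

Bondy, Shen, Thomass\'e and Thomassen \cite{BSTT} proved that $d_3(K_3)=(\sqrt5-1)/2$. Pfender \cite{Pf} showed that $d_\ell(K_k)=\frac{k-2}{k-1}$ once $\ell$ is large in terms of $k$, and Narins and Tran \cite{NT} characterised the graphs $H$ for which $d_\ell(H)$ is eventually constant. For $r\ge3$, finding $d_\ell(K_k^{(r)})$ for large $\ell$ would solve Tur\'an's open problem on complete hypergraphs.

At the other end of the range lies the \emph{density Tur\'an problem}. For an $r$-graph $H$ on $[n]$, the \emph{critical density} $\dc(H)$ is the least $d$ such that every $n$-partite $r$-graph with density greater than $d$ on each $e\in E(H)$ contains a copy of $H$ whose $i$th vertex lies in $V_i$. Thus $\dc(K_k^{(r)})=d_k(K_k^{(r)})$. Nagy \cite{Nagy} determined $\dc$ for trees and cycles. Csikv\'ari and Nagy \cite{CN} bounded it for all graphs, using the matching polynomial in one direction and a construction called the \emph{star decomposition} in the other. For hypergraphs, Markstr\"om and Thomassen \cite{MT} settled the case $H=K_{r+1}^{(r)}$, and Sanitt and Talbot \cite{ST} obtained a general bound by entropy compression. If $H$ has maximum degree $\Delta$, arguments of this kind (see Lemma~\ref{lem:LLL}) and a simple construction give
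\begin{equation}\label{eq:old}
\frac{(1-1/r)^{r-1}}{r\Delta}\le 1-\dc(H)\le\frac1\Delta .
\end{equation}
The two sides differ by a factor of about $er$.

Choose a random vertex from each part, and for $e\in E(H)$ let $A_e$ be the event that the vertices chosen in $e$ do not form an edge. Then $1-\dc(H)$ is the threshold probability below which such events can always be avoided simultaneously. Shearer \cite{Sh} found the optimal form of the Lov\'asz local lemma \cite{EL} when only a dependency graph is given. For events generated by independent variables his condition need not be necessary, as Kolipaka and Szegedy \cite{KS} observed. He, Li, Liu, Wang and Xia \cite{HLLWX} studied this variable setting systematically, and solved it for tree-like and cyclic systems.

\subsection{Our results}
Our first theorem determines the asymptotic critical density of complete hypergraphs, and says how many additional parts are needed to change it. Put
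\[
\theta_r(k)=(r-1)!\left(\frac{r-1}{rk}\right)^{r-1}.
\]

\begin{theorem}\label{thm:clique}
The following hold for every $r\ge2$.
\begin{compactitem}
\item[\rm(1)] For every $\eps>0$ there is $\xi>0$ such that $1-d_\ell(K_k^{(r)})=(1\pm\eps)\theta_r(k)$ whenever $k$ is large and $k\le\ell\le(1+\xi)k$.
\item[\rm(2)] For every $\xi>0$ there is $\eps>0$ such that $1-d_\ell(K_k^{(r)})\ge(1+\eps)\theta_r(k)$ whenever $k$ is large and $\ell\ge(1+\xi)k$.
\end{compactitem}
\end{theorem}

\noindent So for cliques the truth is $r$ times the lower bound in \eqref{eq:old}. For instance, $d_k(K_k^{(3)})=1-(\frac89+o(1))k^{-2}$. For graphs, we get $1-d_\ell(K_k)\sim\frac1{2k}$ even with $o(k)$ spare parts, whereas Pfender's theorem gives $\frac1{k-1}$ for large $\ell$.

To state the local lemma we need some terminology. A \emph{profile} is a family $p=(p_e)$ of non-negative numbers indexed by $e\in\binom{[n]}r$. Its \emph{degree} is $\max_i\sum_{e\ni i}p_e$, and its \emph{codegree} is $\max_{i\ne j}\sum_{e\ni i,j}p_e$. A \emph{$p$-system} consists of independent random variables $X_1,\ldots,X_n$ with finite ranges, and events $A_e$ determined by $(X_i)_{i\in e}$ with $\bP(A_e)\le p_e$. It is \emph{avoidable} if, with positive probability, no $A_e$ occurs.

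\begin{definition}
A profile $p$ is \emph{admissible} if, for every linear order of $[n]$, the recursion
\begin{equation}\label{eq:star}
x_i=1-\sum_{e:\ i\text{ is last in }e}\ p_e\prod_{j\in e\setminus\{i\}}x_j^{-1}
\end{equation}
produces only positive numbers.
\end{definition}

\begin{theorem}\label{thm:LLL}
The following hold for every $r\ge2$.
\begin{compactitem}
\item[\rm(1)] If $p$ is not admissible, then some $p$-system is not avoidable.
\item[\rm(2)] For every $\eps>0$ there is $\delta=\delta(r,\eps)>0$ such that, if $(1+\eps)p$ is admissible and $p$ has codegree at most $\delta$, then every $p$-system is avoidable.
\end{compactitem}
\end{theorem}

\noindent The first statement is the star decomposition of \cite{CN}, written for hypergraphs; the content is in the second. Note that $\delta$ does not depend on $n$, and that nothing is assumed about the events apart from their probabilities. In particular, a single value of one variable may exclude every value of another. This distinguishes the theorem from results on locally sparse graphs \cite{GS,KK}, which restrict the degree of each vertex into each part.

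For an $r$-graph $H$ with at least one edge, let $s(H)$ be the supremum of all $t$ for which the profile equal to $t$ on $E(H)$ and to $0$ elsewhere is admissible. Let $\Delta_2(H)$ be the largest number of edges containing two given vertices.

\begin{theorem}\label{thm:general}
For every $r\ge2$ and $\eps>0$ there is $\delta>0$ such that every $r$-graph $H$ with $0<\Delta_2(H)\le\delta\Delta(H)$ satisfies
\[
(1-\eps)s(H)\le1-\dc(H)\le s(H).
\]
\end{theorem}

Our proofs use the resampling tables and witness trees of Moser and Tardos \cite{MoT}. Resampling only some variables of a bad event is an idea of Harris and Srinivasan \cite{HS}. The main new point is that, under the codegree condition, almost every bad outcome has \emph{one} variable that can be resampled on its own. Each outcome is then paid for once rather than $r$ times.

\subsection{Organisation}
Section~\ref{sect:prelim} contains notation, the star construction and the notion of a stable profile. We prove Theorem~\ref{thm:clique} in Section~\ref{sect:clique}, and Theorems~\ref{thm:LLL} and~\ref{thm:general} in Section~\ref{sect:general}. The proofs of three lemmas are deferred to Section~\ref{sect:missing}. Section~\ref{sect:concluding} discusses what remains open.

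\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}
For a vector $y$ and a set $e$ of indices, write $y^e=\prod_{i\in e}y_i$. To profiles $p$ and $q$ we attach the polynomials $P(y)=\sum_ep_ey^e$ and $Q(y)=\sum_eq_ey^e$, and $\partial_i$ denotes the derivative in $y_i$. We put $t_+=\max\{t,0\}$.

Given a $p$-system, let $V_i$ be the range of $X_i$. We take these sets to be disjoint and assume that $\mu(v):=\bP(X_i=v)>0$ for $v\in V_i$. A \emph{pattern} $\sigma$ is a set with at most one element in each $V_i$. Its \emph{support} is $\pi(\sigma)=\{i:\sigma\cap V_i\ne\emptyset\}$, and $\mu(\sigma)=\prod_{v\in\sigma}\mu(v)$. Let $\cB$ be the family of \emph{bad patterns}, namely the outcomes of $(X_i)_{i\in e}$ that make $A_e$ occur, over all $e$. For a pattern $\tau$ and $J\subseteq[n]$, define
\[
w(\tau,J)=\sum_{\sigma\in\cB:\ \tau\subseteq\sigma,\ J\subseteq\pi(\sigma)}\mu(\sigma\setminus\tau).
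\]
We abbreviate $w(\tau,\{i\})$ to $w(\tau,i)$. If $p$ has degree at most $1$ and codegree at most $\delta$, then
\begin{equation}\label{eq:w}
w(\emptyset,i)\le1\quad\text{and}\quad w(\emptyset,\{i,j\})\le\delta\qquad\text{for }i\ne j.
\end{equation}

\subsection{The star construction}
\begin{proof}[Proof of Theorem \ref{thm:LLL}(1)]
Take an order for which \eqref{eq:star} fails, and let $i_0$ be the first index with $x_{i_0}\le0$. For $i$ before $i_0$, let $X_i$ be \emph{live} with probability $x_i$. For each $e$ ending in $i$, let $X_i=e$ with probability $p_e\prod_{j\in e\setminus\{i\}}x_j^{-1}$. Define $X_{i_0}$ in the same way, with no live value and with the other probabilities scaled down to have sum $1$.

If $e$ ends in one of these indices $i$, let $A_e$ be the event that $X_i=e$ and the other variables of $e$ are live. Let all remaining events be empty. Then $\bP(A_e)\le p_e$, and the first variable that is not live makes some $A_e$ occur.
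\end{proof}

\subsection{Stable profiles}
An \emph{orientation} of a profile $q$ is a family of numbers $q_{e,i}\ge0$, for $i\in e$, with $\sum_{i\in e}q_{e,i}\le q_e$.

\begin{definition}
Let $0<\gamma<1$. A profile $q$ is \emph{$\gamma$-stable} if for every orientation there is $y\in[1,\infty)^n$ such that
\begin{equation}\label{eq:stable}
y_i=1+\sum_{e\ni i}q_{e,i}y^e\quad\text{and}\quad\partial_iQ(y)\le1-\gamma\qquad\text{for all }i.
\end{equation}
\end{definition}

A stable profile has degree at most $1$, since $y_i\ge1$ for all $i$. We shall establish stability by means of the following criterion.

\begin{lemma}\label{lem:critical}
If $q$ is not $\gamma$-stable, then there are an orientation and $y\in[0,\infty)^n$ with
\begin{equation}\label{eq:critical}
y_i\le1+\sum_{e\ni i}q_{e,i}y^e\ \text{ for all }i,\qquad\max_i\partial_iQ(y)=1-\gamma .
\end{equation}
\end{lemma}
\begin{proof}
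Fix an orientation for which \eqref{eq:stable} has no solution, and let $\Phi_i(y)=1+\sum_{e\ni i}q_{e,i}y^e$. The sequence $0,\Phi(0),\Phi^2(0),\ldots$ is increasing, and every point $y$ of the polygonal path through it satisfies $y\le\Phi(y)$. If $\max_i\partial_iQ$ reaches $1-\gamma$ on this path, we are done. Otherwise $y_i\le1+y_i\partial_iQ(y)\le1+(1-\gamma)y_i$ along the path. The sequence is then bounded, and its limit solves \eqref{eq:stable}, a contradiction.
\end{proof}

\begin{lemma}\label{lem:constant}
A constant profile $q<(1-\gamma)\theta_r(n)$ on $\binom{[n]}r$ is $\gamma$-stable. Moreover, every solution of \eqref{eq:stable} has $\sum_iy_i\le\frac{rn}{r-1}$.
\end{lemma}
\begin{proof}
Let $y$ satisfy \eqref{eq:stable} or \eqref{eq:critical}, and put $Y=\sum_iy_i$. Summing over $i$ gives
\[
Y\le n+Q(y)=n+\tfrac1r\sum_iy_i\partial_iQ(y)\le n+\tfrac Yr .
\]
Hence $Y\le\frac{rn}{r-1}$, and $\partial_iQ(y)\le qY^{r-1}/(r-1)!\le q/\theta_r(n)<1-\gamma$. In particular \eqref{eq:critical} is impossible.
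\end{proof}

\section{Proof of Theorem \ref{thm:clique}}\label{sect:clique}
We start with the construction. In the star construction, leaving out one part can free the non-live vertices in a great many others. We limit this effect by arranging the parts in a bounded number of layers and deleting a few more edges.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:clique}(1)]
Let $m$ be large in terms of $r$ and $\eps$. For $1\le j\le m+1$ put $x_j=1-\bigl(\frac{j-1}m\bigr)^{r-1}$. Then $x_{m+1}=0$, $x_j\ge1/m$ for $j\le m$, and $\sum_jx_j\le m(1-\frac1r)+1$. Set
\[
N=\frac{k}{m(1-1/r)+3}.
\]
Split $[\ell]$ into layers $B_1,\ldots,B_{m+1}$ with $|B_j|=\lceil Nx_j\rceil$ for $j\le m$. For large $k$ we have $|B_{m+1}|\ge N$. Put $y_a=1/x_j$ for $a\in B_j$ and $j\le m$.

For $i\in B_j$, a proportion $x_j$ of the vertices of $V_i$ are \emph{live}. Each other vertex has a \emph{label}, which is an $(r-1)$-subset $f$ of $B_1\cup\ldots\cup B_{j-1}$, and the number of vertices with label $f$ is proportional to $y^f$. The vertices with a given label are divided equally among $C$ colours, where $C$ is large in terms of $r$, $m$ and $\eps$. All these proportions are rational, so they can be realised. For $j\ge2$ we have $\sum_fy^f=(1+o(1))((j-1)N)^{r-1}/(r-1)!$. The proportion of $V_i$ with label $f$ is therefore
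\[
(1+o(1))\,\theta' y^f,\qquad\text{where }\theta'=\frac{(r-1)!}{(mN)^{r-1}}\le\left(1+\tfrac\eps3\right)\theta_r(k).
\]
Let $G$ consist of all sets of $r$ vertices from distinct parts, except for:
\begin{compactitem}
\item[\rm(i)] a vertex with label $f$ together with one live vertex from each $V_a$, $a\in f$;
\item[\rm(ii)] $r$ vertices of the same colour whose labels have a common element.
\end{compactitem}
On any $r$ parts, the sets of type (i) have density at most $(1+o(1))\theta'$, because the labelled vertex must come from the unique part in the highest layer. A given index lies in the labels of a proportion $O_{r,m}(1/k)$ of any part. So the sets of type (ii) have density $O_{r,m}(k^{1-r}C^{1-r})\le\frac\eps3\theta_r(k)$. Hence all densities of $G$ exceed $1-(1+\eps)\theta_r(k)$.

Suppose that $G$ contains a clique on $k$ vertices, necessarily in distinct parts. Call $i$ \emph{lost} if the clique has no live vertex in $V_i$. At most $\xi k$ parts are missed by the clique. If $i$ is lost and $V_i$ is not missed, then by (i) the label of the clique vertex in $V_i$ contains a lost index. Choose one as the \emph{parent} of $i$; it lies in a lower layer. By (ii), each index is the parent of at most $(r-1)C$ others. So at most $\xi k(rC)^{m}$ indices are lost, which is less than $N$ if $\xi$ is small. But all of $B_{m+1}$ is lost, a contradiction.
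\end{proof}

The lower bound will follow from a more general statement.

\begin{theorem}\label{thm:key}
For every $r\ge2$ and $0<\gamma<1$ there is $\delta>0$ such that, if $(1+\gamma)p$ is $\gamma$-stable and $p$ has codegree at most $\delta$, then every $p$-system is avoidable.
\end{theorem}

The plan is as follows. We give almost every bad pattern a \emph{head}, a variable on which the rest of the pattern has little influence. We then repeatedly find a bad pattern and resample its head. The other variables keep their values, so the history of a step may use a sample more than once. The choice of heads makes this unlikely, and stability makes large histories without such repetitions unlikely. The ordinary local lemma then excludes both.

\begin{lemma}\label{lem:heads}
For $r\ge2$, $K\ge1$ and $0<\eta<1$ there is $\delta\in(0,\eta]$ such that the following holds for every $p$-system of degree at most $1$ and codegree at most $\delta$. There is a family $\cN$ of non-empty patterns of size at most $r$, and for each $\sigma$ in
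\[
\cB'=\{\sigma\in\cB:\sigma\text{ contains no member of }\cN\}
\]
there is a \emph{head} $h(\sigma)\in\pi(\sigma)$, such that:
\begin{compactitem}
\item[\rm(i)] $\sum_{\tau\in\cN:\ i\in\pi(\tau)}\mu(\tau)\le2^{r+1}/K$ for every $i$;
\item[\rm(ii)] $w(\tau,\emptyset)\le K$ whenever $\emptyset\ne\tau\subseteq\sigma\in\cB'$;
\item[\rm(iii)] $w(\tau,h(\sigma))\le\eta$ whenever $\emptyset\ne\tau\subseteq\sigma\in\cB'$ and $h(\sigma)\notin\pi(\tau)$.
\end{compactitem}
\end{lemma}

The proof is in Section~\ref{sect:missing}. Given such heads, let $p_{e,i}$ be the sum of $\mu(\sigma)$ over all $\sigma\in\cB'$ with support $e$ and head $i$. This is an orientation of $p$.

Fix an integer $m$ and put $M=rm+1$. The \emph{table} has $n$ columns and $M$ rows. Its cells are independent, and those in column $i$ are distributed as $X_i$. A \emph{placement} of a pattern $\sigma$ selects one cell in each column of $\pi(\sigma)$. It \emph{occurs} if these cells contain the elements of $\sigma$.

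The \emph{resampling procedure} on a set of columns keeps a pointer in each of them, initially in row~$1$. In each \emph{step} it picks some $\sigma\in\cB'$ formed by entries under the pointers, and advances the pointer in column $h(\sigma)$. It stops when there is no such $\sigma$.

We record the history of a step as follows. A \emph{tree with head $i$} is either empty, or consists of a root labelled $(e,i)$, where $i\in e\in\binom{[n]}r$, and for each $j\in e$ a tree with head $j$, called the \emph{$j$-branch} of the root. The tree of a step that picks $\sigma$ has root $(\pi(\sigma),h(\sigma))$. Its $j$-branch is the tree of the last earlier step with head $j$, and is empty if there is no such step.

In any tree, a node $(e,i)$ \emph{uses} one cell in each column $j\in e$. The row of this cell is one more than the number of nodes met by repeatedly passing from the node to its $j$-branch. In the tree of a step, these are the cells that were under the pointers at the corresponding time.

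A tree is \emph{proper} if the sets $e\setminus\{i\}$, over all its nodes $(e,i)$, are pairwise disjoint and avoid the head of the root. A non-root node with head $j$ is the root of the $j$-branch of its parent. Consequently, in a proper tree the nodes containing $j$ form a single path along $j$-branches, and so different nodes use disjoint cells. A proper tree $T$ with at most $M$ nodes \emph{occurs} if, for every node $(e,i)$, its cells contain a pattern of $\cB'$ with head $i$. This has probability
\[
p(T):=\prod_{\text{nodes }(e,i)\text{ of }T}p_{e,i}.
\]

Improper trees will be detected by the following configurations.

\begin{definition}
A \emph{circuit} is a sequence of placements of patterns $\sigma_0,\ldots,\sigma_t\in\cB'$, where $1\le t\le M$, such that, with $e_s=\pi(\sigma_s)$ and $i=h(\sigma_0)$:
\begin{compactitem}
\item[\rm(a)] $\sigma_1,\ldots,\sigma_t$ occupy pairwise disjoint cells, and avoid the cell of $\sigma_0$ in column $i$;
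\item[\rm(b)] $e_s\cap e_{s+1}\ne\emptyset$ for $1\le s<t$;
\item[\rm(c)] among $e_1,\ldots,e_t$, precisely $e_1$ contains $i$, and precisely $e_t$ meets $e_0\setminus\{i\}$.
\end{compactitem}
It \emph{occurs} if all its placements do.
\end{definition}

\begin{lemma}\label{lem:history}
Consider a step all of whose predecessors have trees with at most $m$ nodes. Its tree $T$ has at most $M$ nodes. Either $T$ is proper and occurs, or a circuit occurs on columns used by $T$.
\end{lemma}
\begin{proof}
The bound on the size is immediate. No pointer has yet passed row $m+1\le M$, so each node of $T$ comes with a placement that occurs. This settles the case where $T$ is proper.

Otherwise, list the nodes by increasing depth. Let $(e_0,i)$ be the first node at which properness fails, and let $T'$ consist of the earlier nodes. In $T'$ the nodes containing any given index form a path along which the rows decrease. For the index $i$, the node $(e_0,i)$ extends this path. So the nodes of $T'$ use disjoint cells, and avoid the cell of $(e_0,i)$ in column $i$.

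The sets labelling $T'$ form a connected hypergraph, whose vertex set contains $i$ and meets $e_0\setminus\{i\}$. Take a shortest sequence $e_1,\ldots,e_t$ of them in which $i\in e_1$, consecutive sets intersect, and $e_t$ meets $e_0\setminus\{i\}$. The corresponding placements, preceded by that of $(e_0,i)$, form a circuit.
\end{proof}

The next lemma is also proved in Section~\ref{sect:missing}.

\begin{lemma}\label{lem:circuits}
For every $j$, the probabilities of the circuits using column $j$ sum to at most $C_0\eta$, where $C_0$ depends only on $r$, $m$ and $K$.
\end{lemma}

For $S\subseteq[n]$, an \emph{$S$-obstruction} is the occurrence of one of the following: a placement of a member of $\cN$; a circuit; or a proper tree on columns in $S$ with more than $m$ and at most $M$ nodes. Let $c(E)$ denote the set of columns used by an obstruction $E$.

\begin{prop}\label{prop:obstructions}
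Let $r\ge2$ and $\gamma,\zeta\in(0,1)$, and put $\beta=(1+\gamma)^{1/(2r)}$. One can choose $m$, $K$, $\eta\le\zeta$ and $\delta$, depending only on $r,\gamma,\zeta$, so that the following holds. If $p$ has degree at most $1$ and codegree at most $\delta$, and the restriction of $(1+\gamma)p$ to $\binom Sr$ is $\gamma$-stable, then the $S$-obstructions satisfy
\[
\sum_{E:\ j\in c(E)}\bP(E)\beta^{|c(E)|}\le\zeta\qquad\text{for every }j\in[n].
\]
\end{prop}
\begin{proof}
Let $q$ be the restriction of $(1+\gamma)p$ to $\binom Sr$, with orientation $q_{e,i}=(1+\gamma)p_{e,i}$, and take $y$ as in \eqref{eq:stable}. Give a tree $T$ on $S$ with $|T|$ nodes the weight $q(T)=(1+\gamma)^{|T|}p(T)$. By induction on the depth,
\begin{equation}\label{eq:treesum}
\sum_{T\text{ with head }i}q(T)\le y_i,
\end{equation}
where the empty tree has weight $1$.

A tree that uses column $j$ has a node whose $j$-branch is empty. Build the tree upwards from this branch. Given a subtree with head $j'$, the choices for its parent and the parent's other branches have total weight at most
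\[
\sum_{e\ni j'}\sum_{i\in e}q_{e,i}\,y^{e\setminus\{j'\}}\le\partial_{j'}Q(y)\le1-\gamma .
\]
So the trees using column $j$ have total weight at most $\sum_{a\ge1}(1-\gamma)^a\le1/\gamma$. A tree uses at most $r|T|$ columns, and $p(T)\beta^{r|T|}=(1+\gamma)^{-|T|/2}q(T)$. Together with Lemmas~\ref{lem:heads}(i) and~\ref{lem:circuits}, this bounds the sum in the statement by
\[
\gamma^{-1}(1+\gamma)^{-m/2}+(M\beta)^r2^{r+1}K^{-1}+\beta^{r(M+1)}C_0\eta .
\]
Choose $m$, then $K$, then $\eta\le\zeta$ to make each term at most $\zeta/3$, and take $\delta$ from Lemma~\ref{lem:heads}.
\end{proof}

Finally we need a standard form of the local lemma; see Wanless and Wood \cite{WW}. Its short proof is recalled in Section~\ref{sect:missing}.

\begin{lemma}\label{lem:LLL}
Consider finitely many events $E$, each determined by a non-empty set $c(E)$ of independent variables. Suppose that $\beta>1$ and $\sum_{E:\,j\in c(E)}\bP(E)\beta^{|c(E)|}\le\beta-1$ for every variable $j$. Then with positive probability none of the events occurs.
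\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Apply Proposition~\ref{prop:obstructions} with $S=[n]$ and $\zeta=\beta-1$. By Lemma~\ref{lem:LLL}, with the columns as variables, some table has no obstruction. Run the resampling procedure on it. By Lemma~\ref{lem:history}, there is no first step whose tree has more than $m$ nodes. So each pointer moves at most $m$ times, and the procedure stops. The entries under the pointers then contain no member of $\cB'$ or of $\cN$, and hence no bad pattern.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:clique}(1)]
We may assume that $\eps<1$. The constant profile $p=(1-\eps)\theta_r(k)$ on $\binom{[k]}r$ has codegree $O_r(1/k)$. By Lemma~\ref{lem:constant}, $(1+\gamma)p$ is $\gamma$-stable for $\gamma=\eps/3$. Theorem~\ref{thm:key} now gives $d_\ell(K_k^{(r)})\le d_k(K_k^{(r)})\le1-p$ for large $k$.
\end{proof}

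For the second assertion we run the procedure on most of the parts, and then try to add one random vertex from each spare part. Such a vertex has at most one conflict on average. With probability bounded away from zero it has at least two, or else the average is smaller. Either way it often has none.

\begin{proof}[Proof of Theorem \ref{thm:clique}(2)]
We may assume that $\xi$ is small in terms of $r$. The function $\psi(t)=t-1+e^{-t}$ is increasing, convex and $1$-Lipschitz on $[0,\infty)$. Put $c_0=5^{-r}/(10r)$ and $c_1=\psi(c_0)$, and let
\[
n=\left\lceil\frac{k}{1+c_1\xi/2}\right\rceil,\qquad f=\lceil\xi n\rceil,\qquad\gamma=\frac{c_1\xi}{20},\qquad p=(1-3\gamma)\theta_r(n).
\]
For large $k$ we have $n+f\le\ell$ and $p\ge(1+c_1\xi/4)\theta_r(k)$. So it suffices to find a clique on at least $(1+c_1\xi/2)n$ vertices in any $(n+f)$-partite $r$-graph with all densities at least $1-p$.

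Such an $r$-graph defines a $p$-system of degree at most $1$ and codegree $O_r(1/k)$. Let $\zeta$ be small in terms of $r$ and $\xi$, and take the heads and the table given by Proposition~\ref{prop:obstructions}. Write $p'_e=\sum_{i\in e}p_{e,i}$.

Partition the columns into sets $F,A,B$ of sizes $f,\lfloor n/2\rfloor,\lceil n/2\rceil$, and let $S=A\cup B$. For $j\in F$ put
\[
D_j=\sum_{e:\ e\cap F=\{j\}}(p-p'_e),\qquad L_j=\sum_{i\in B}\ \sum_{e\ni i,j:\ e\setminus\{i,j\}\subseteq A}p_{e,i}.
\]
Fix $e$ and distinct $i,j\in e$. In a random partition, the probability that $j\in F$, $i\in B$ and the rest of $e$ lies in $A$ is at least $5^{-r}f/(n+f)$. We can therefore fix a partition with
\begin{equation}\label{eq:partition}
\sum_{j\in F}(D_j+L_j)\ge\frac{5^{-r}f}{n+f}\cdot p\binom{n+f}r\ge c_0f .
\end{equation}
By Lemma~\ref{lem:constant}, $(1+\gamma)p$ is $\gamma$-stable on $S$, and the vector $y$ in \eqref{eq:treesum} has $\sum_{i\in S}y_i\le\frac{rn}{r-1}$.

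Call a proper tree with at most $M$ nodes a \emph{conflict at $e$} if it occurs, its root set $e$ meets $F$, and all its other nodes have labels inside $S$. By \eqref{eq:treesum}, the expected number of conflicts at $e$ is at most $p'_e\,y^{e\cap S}$. Let $N_j$ be the number of conflicts at sets $e$ with $e\cap F=\{j\}$.

\begin{claim}
$\bP(N_j=0)\ge\psi(D_j+L_j)-2^r\zeta$ for every $j\in F$.
\end{claim}
\begin{proof}
As $y_i\ge1$ for all $i\in S$, we have
\[
\bE N_j\le\frac{p}{(r-1)!}\Bigl(\sum_{i\in S}y_i\Bigr)^{r-1}-D_j\le1-D_j .
\]
For $i\in B$, let $Z_i$ count the one-node conflicts $(e,i)$ with $j\in e$ and $e\setminus\{i,j\}\subseteq A$. Then $Z:=\sum_iZ_i\le N_j$ and $\bE Z=L_j\le1$. Condition on the first row of the columns $A\cup\{j\}$. The $Z_i$ become independent; let $\lambda_i$ be their conditional means, and $\lambda=\sum_i\lambda_i$. The conditional probability that $Z=0$ is at least $\prod_i(1-\lambda_i)_+\ge e^{-\lambda}-\sum_i\lambda_i^2$.

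Expand $\bE\lambda_i^2$ as a sum over pairs of patterns $\sigma,\sigma'$ with head $i$. A pair contributes only if it agrees on all its common columns other than $i$, and these include $j$. If $\tau\ne\emptyset$ is the common pattern on those columns, the pair contributes $\mu(\sigma)\mu(\sigma'\setminus\tau)$. So Lemma~\ref{lem:heads}(iii) gives $\bE\lambda_i^2\le2^r\eta\,\bE\lambda_i$. By Jensen's inequality,
\[
\bE(N_j-1)_+\ge\bE(Z-1)_+\ge\bE\psi(\lambda)-2^r\eta\ge\psi(L_j)-2^r\zeta .
\]
The claim follows, as $\bP(N_j=0)=1-\bE N_j+\bE(N_j-1)_+$ and $D_j+\psi(L_j)\ge\psi(D_j+L_j)$.
\end{proof}

The expected number of conflicts at sets with two or more elements in $F$ is at most $pf^2(f+2n)^{r-2}=O_r(\xi^2n)$. Discard every column used by an $S$-obstruction that occurs, and every column of $F$ used by a conflict. By Proposition~\ref{prop:obstructions}, the claim, \eqref{eq:partition} and convexity, the expected number of columns kept is at least
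\[
n+(c_1-2^r\zeta)f-O_r(\xi^2n)-\zeta(n+f)\ge(1+c_1\xi/2)n .
\]
Fix a table in which at least this many are kept, and run the procedure on the kept columns of $S$. As before it stops, and all its trees have at most $m$ nodes. Now add the first entries of the kept columns of $F$. A bad pattern among the resulting entries would lie in $\cB'$ and meet $F$. Picking it in one further step would, by Lemma~\ref{lem:history}, give a conflict or a circuit on kept columns. So there is no bad pattern, and the entries form the required clique.
\end{proof}

\section{Proofs of Theorems \ref{thm:LLL} and \ref{thm:general}}\label{sect:general}
Stability concerns all orientations, while admissibility concerns only those that come from linear orders. We show that the two notions nearly agree when the codegree is small.

\begin{prop}\label{prop:orders}
For every $r\ge2$ and $\eps>0$ there are $\gamma,\delta>0$ such that, if $(1+\eps)p$ is admissible and $p$ has codegree at most $\delta$, then $(1+\gamma)p$ is $\gamma$-stable.
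\end{prop}

From a solution of \eqref{eq:critical} we shall build a random order whose averaged behaviour imitates it. Second moments control only a bounded number of iterations of \eqref{eq:star}. A geometric mean of these iterates turns out to be enough.

\begin{proof}
Placing $i$ last in \eqref{eq:star} shows that $p$ has degree at most $1$. Put
\[
b=1+\tfrac\eps2,\qquad c=\frac b{1+\eps},\qquad c'=\frac{1+c}2 .
\]
Choose $\gamma<\min\{1-c',\frac12\}$ with $(1+2\gamma)^{2r}\le b$, and an integer $L$ with $(1-c')^{-1/L}\le1+\gamma$. Implicit constants below depend only on $r$ and $\eps$.

Suppose that $q=(1+\gamma)p$ is not $\gamma$-stable, and take $y$ as in \eqref{eq:critical}. We first replace the orientation by one of a special form, using the maximisation familiar from Zermelo's ranking method \cite{Zer}. For $\alpha\in[1,\infty)^n$, write $\alpha(e)=\sum_{i\in e}\alpha_i$ and consider
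\[
\sum_i(y_i-1-\gamma)\log\alpha_i-\sum_eq_ey^e\log\alpha(e).
\]
By \eqref{eq:critical} this is at most $-\gamma\sum_i\log\alpha_i$, so it attains a maximum. There its partial derivatives are non-positive, that is,
\begin{equation}\label{eq:alpha}
y_i-\sum_{e\ni i}q_ey^e\frac{\alpha_i}{\alpha(e)}\le1+\gamma\qquad\text{for all }i.
\end{equation}
For $t\in[0,1]$ define
\begin{equation}\label{eq:density}
Y_i(t)=y_it^{\alpha_i},\qquad g_i(t)=\frac{\bigl(1-\partial_iQ(Y(t))\bigr)Y_i'(t)}{1+2\gamma}\ge0 .
\end{equation}
The left side of \eqref{eq:alpha} equals $(1+2\gamma)\int_0^1g_i$, so $\int_0^1g_i\le1-\gamma/2$. Let $\omega_1,\ldots,\omega_n$ be independent times, where $\omega_i$ has density $g_i$ on $[0,1]$ and its remaining mass is uniform on $(1,2]$. Order $[n]$ by these times, and put
\[
W_i(u)=b\sum_{e:\ i\text{ is last in }e}p_e\,u^{e\setminus\{i\}},\qquad\phi(s)=\frac1{1-\min\{s,c'\}} .
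\]

Define random vectors by $u^{(0)}_i=1$ and $u^{(a+1)}_i=\phi(W_i(u^{(a)}))$. Let $x$ be the positive solution of \eqref{eq:star} for $(1+\eps)p$ and the random order. By induction on $a$, we have $u_i^{(a)}\le1/x_i$ and
\begin{equation}\label{eq:Wbound}
W_i(u^{(a)})\le c(1-x_i)\le c .
\end{equation}
Their deterministic counterparts are the functions on $[0,2]$ given by $z_i^{(0)}=1$ and
\[
U_i^{(a)}(t)=\bE\bigl[z_i^{(a)}(\omega_i)\mathbf 1_{\omega_i<t}\bigr],\qquad f_i^{(a)}(t)=b\,\partial_iP(U^{(a)}(t)),\qquad z_i^{(a+1)}=\phi(f_i^{(a)}).
\]

\begin{claim}\label{claim:mean}
If $\delta$ is small enough, then $f_i^{(a)}(t)\le c'$ for all $i$, all $a\le L$ and all $t\le1$.
\end{claim}
\begin{proof}
We show by induction on $a\le L$ that, for all $i$,
\begin{equation}\label{eq:approx}
\bE\bigl|W_i(u^{(a)})-f_i^{(a)}(\omega_i)\bigr|=O(\sqrt\delta).
\end{equation}
As $\phi$ is Lipschitz, the induction hypothesis gives $\bE|u_j^{(a)}-z_j^{(a)}(\omega_j)|=O(\sqrt\delta)$ for all $j$; for $a=0$ the difference is zero. These variables are bounded and $p$ has degree at most $1$. So, at an expected cost of $O(\sqrt\delta)$, we may replace $W_i(u^{(a)})$ by
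\[
b\sum_{e\ni i}p_e\prod_{j\in e\setminus\{i\}}z_j^{(a)}(\omega_j)\mathbf 1_{\omega_j<\omega_i}.
\]
Given $\omega_i$, this sum has mean $f_i^{(a)}(\omega_i)$. Its terms for $e$ and $e'$ are independent unless $|e\cap e'|\ge2$, so its variance is $O(\delta)$. This proves \eqref{eq:approx}.

Since $f_i^{(a)}$ is non-decreasing and $\bP(\omega_i>1)\ge\gamma/2$, we deduce from \eqref{eq:Wbound} and \eqref{eq:approx} that $f_i^{(a)}(1)\le c+O(\sqrt\delta)\le c'$.
\end{proof}

For $t\in[0,1]$, put
\[
\bar z_i(t)=\prod_{a=0}^{L-1}z_i^{(a)}(t)^{1/L},\qquad\bar U_i(t)=\int_0^t\bar z_ig_i,\qquad\bar f_i(t)=b\,\partial_iP(\bar U(t)).
\]
H\"older's inequality gives $\bar U_i\le\prod_a(U_i^{(a)})^{1/L}$, and then $\bar f_i\le\prod_a(f_i^{(a)})^{1/L}\le c'$. Applying it once more to the geometric series, and using Claim~\ref{claim:mean}, we get
\begin{equation}\label{eq:super}
\frac1{1-\bar f_i}\le\prod_{a=0}^{L-1}\bigl(z_i^{(a+1)}\bigr)^{1/L}\le(1-c')^{-1/L}\bar z_i\le(1+\gamma)\bar z_i .
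\end{equation}
Let $Z=(1+\gamma)(1+2\gamma)\bar U$. By the choice of $\gamma$ we have $\partial_iQ(Z(t))\le\bar f_i(t)\le c'$. So \eqref{eq:super} and \eqref{eq:density} give
\[
Z_i(t)\ge\int_0^t\frac{(1+2\gamma)g_i(s)}{1-\partial_iQ(Z(s))}\,ds,\qquad Y_i(t)=\int_0^t\frac{(1+2\gamma)g_i(s)}{1-\partial_iQ(Y(s))}\,ds .
\]
The $g_i$ are bounded, the denominators are at least $\gamma$, and $\partial_iQ$ is a polynomial with non-negative coefficients. Hence $D(t)=\max_i(Y_i(t)-Z_i(t))_+$ satisfies $D(t)\le\Lambda\int_0^tD$ for some finite $\Lambda$. By Gr\"onwall's inequality, $D=0$. Thus $\partial_iQ(y)\le\partial_iQ(Z(1))\le c'<1-\gamma$ for all $i$, contradicting \eqref{eq:critical}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLL}(2)]
Combine Proposition~\ref{prop:orders} with Theorem~\ref{thm:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $t>s(H)$, take the system given by Theorem~\ref{thm:LLL}(1). Approximate its probabilities by rationals and replace each value by a proportional number of vertices. This gives partite $r$-graphs without the required copy of $H$, whose densities are at least $1-t-o(1)$. So $1-\dc(H)\le s(H)$.

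For the other bound we may assume that $\eps<1$. Placing a vertex of maximum degree last shows that $s(H)\le1/\Delta(H)$. Hence the profile $p$ equal to $(1-\eps)s(H)$ on $E(H)$ has codegree at most $\delta$. Decreasing a profile preserves admissibility, so $(1+\eps)p$ is admissible, and Theorem~\ref{thm:LLL}(2) applies.
\end{proof}

\section{Missing proofs}\label{sect:missing}

\subsection{Proof of Lemma \ref{lem:heads}}
A bad pattern has $2^r$ subsets. So for every pattern $\rho$ and all $J,J'\subseteq[n]$,
\begin{equation}\label{eq:double}
\sum_{\tau\supseteq\rho:\ J'\subseteq\pi(\tau)}\mu(\tau\setminus\rho)\,w(\tau,J)\le2^r\,w(\rho,J\cup J').
\end{equation}
First put into $\cN$ every non-empty $\tau$ with $w(\tau,\emptyset)>K$. This ensures (ii). By \eqref{eq:w} and \eqref{eq:double}, these patterns contribute at most $2^r/K$ to the sum in (i).

Next let $L=r2^r$ and $A=r2^{2r+1}$, and define
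\[
\eta_0=\eta,\qquad\eta_{a+1}=\frac{(\eta_a/A)^r}{r^2LK},\qquad\delta=\eta_L .
\]
Call a non-empty pattern $\tau$ an \emph{$a$-threat} to $i\notin\pi(\tau)$ if $w(\tau,i)>\eta_a$, while $w(\rho,i)\le\eta_{a+1}$ for every non-empty $\rho\subsetneq\tau$.

Suppose that $\sigma\in\cB$ has no choice of head satisfying (iii). There are fewer than $L$ pairs $(\tau,i)$ with $\emptyset\ne\tau\subseteq\sigma$ and $i\in\pi(\sigma)\setminus\pi(\tau)$. So for some $a<L$, none of the corresponding numbers $w(\tau,i)$ lies in $(\eta_{a+1},\eta_a]$. For each $i\in\pi(\sigma)$ one of them exceeds $\eta\ge\eta_a$. Taking a minimal $\tau$ with $w(\tau,i)>\eta_a$, we find an $a$-threat $\tau_i\subseteq\sigma$ to $i$.

Draw an arc from each $i\in\pi(\sigma)$ to every element of $\pi(\tau_i)$, and let $C$ be a strong component that no arc leaves. Then $|C|\ge2$, and $\bigcup_{i\in C}\tau_i$ has support $C$. Put this union into $\cN$. After doing so for all such $\sigma$, every member of $\cB'$ has a head. It remains to show that these unions contribute at most $1/K$ to the sum in (i).

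Fix $i$ and $a$. If $i\in C$, then $C$ can be listed as $i_1=i,i_2,\ldots,i_{|C|}$ so that each $i_t$ with $t\ge2$ lies in the support of $R_t=\tau_{i_1}\cup\ldots\cup\tau_{i_{t-1}}$. With $R_1=\emptyset$ and $\rho_t=\tau_{i_t}\cap R_t$, the union has measure $\prod_t\mu(\tau_{i_t}\setminus\rho_t)$. Let $t^*$ be the first $t$ with $i\in\pi(\tau_{i_t})$. Fix $|C|$ and $t^*$, in at most $r^2$ ways, and sum over the threats one at a time.

At stage $t$ there are at most $r2^r$ choices for $(i_t,\rho_t)$. Fix one, and sum $\mu(\tau_{i_t}\setminus\rho_t)$ over the possible threats. By \eqref{eq:w} and \eqref{eq:double}, we obtain the following bounds.
\begin{compactitem}
\item The choice $\tau_{i_t}=\rho_t$ contributes at most $1$.
\item If $\rho_t\ne\emptyset$ and some threat properly contains it, then $w(\rho_t,i_t)\le\eta_{a+1}$. All such threats together contribute at most $2^r\eta_{a+1}/\eta_a$.
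\item If $\rho_t=\emptyset$, the threats contribute at most $2^r/\eta_a$. Those whose support contains $i$ contribute at most $2^r\delta/\eta_a$.
\end{compactitem}
So every stage gives a factor of at most $A/\eta_a$. At stage $t^*$ the first case is impossible and the support contains $i$, so the factor is at most $A\eta_{a+1}/\eta_a$. The total is at most
\[
\sum_{a<L}r^2(A/\eta_a)^r\eta_{a+1}=\frac1K,
\]
as required.\qed

\subsection{Proofs of Lemmas \ref{lem:circuits} and \ref{lem:LLL}}
\begin{proof}[Proof of Lemma \ref{lem:circuits}]
Fix $t$ and an index $s$ with $j\in e_s$, in at most $(M+1)^2$ ways. We sum over the placements one at a time, starting with $\sigma_s$. If $s\ne0$, we move outwards along the path $\sigma_1,\ldots,\sigma_t$ and take $\sigma_0$ last. If $s=0$, we use the order $\sigma_0,\sigma_t,\sigma_{t-1},\ldots,\sigma_1$. Call a column \emph{known} if it is $j$ or is used by an earlier placement. Every placement uses a known column.

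Suppose that the earlier placements occur. A placement of $\sigma$ that is consistent with them then occurs with probability $\mu(\sigma\setminus\tau)$, where $\tau$ is the part of $\sigma$ placed in cells already used. The number of ways to choose $\tau$, the rows of the placement, and one or two known columns is at most some $C=C(r,m)$. Given these choices, the sum over $\sigma$ is at most $1$ if $\tau=\emptyset$, by \eqref{eq:w}. If $\tau\ne\emptyset$ it is at most $K$, by Lemma~\ref{lem:heads}(ii). So each placement gives a factor of at most $CK$.

Now consider the last placement, which is $\sigma_0$ or $\sigma_1$. By (b) and (c), it uses the known column $i=h(\sigma_0)$ and a second known column $j'\ne i$. If $\tau=\emptyset$, the sum over its patterns is at most $w(\emptyset,\{i,j'\})\le\delta\le\eta$. If $\tau\ne\emptyset$, then $\tau\subseteq\sigma_0$ and $i\notin\pi(\tau)$ by (a). The sum is then at most $w(\tau,i)\le\eta$, by Lemma~\ref{lem:heads}(iii). So the last factor is at most $C\eta$, and we may take $C_0=(M+1)^2(CK)^{M+1}$.
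\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:LLL}]
Let $Z(S)$ be the probability that no event with $c(E)\subseteq S$ occurs, so that $Z(\emptyset)=1$. It suffices to show that $Z(S)\ge Z(S\setminus\{j\})/\beta$ for $j\in S$. By independence and induction on $|S|$,
\begin{align*}
Z(S)&\ge Z(S\setminus\{j\})-\sum_{E:\ j\in c(E)\subseteq S}\bP(E)\,Z(S\setminus c(E))\\
&\ge Z(S\setminus\{j\})\Bigl(1-\sum_{E:\ j\in c(E)}\bP(E)\beta^{|c(E)|-1}\Bigr)\ge\frac{Z(S\setminus\{j\})}\beta.\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}\label{sect:concluding}
The codegree condition cannot be dropped from Theorem~\ref{thm:LLL}(2). Already for graphs, Csikv\'ari and Nagy \cite{CN} found densities on the bow-tie for which no star decomposition is optimal. We have not tried to optimise the dependence of $\delta$ on $r$ and $\eps$. A polynomial dependence would allow the uniformity to grow with $k$.

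Our results are asymptotic. In particular, we do not settle the conjecture, recorded in \cite{Nagy,NT}, that $d_k=d_k(K_k)$ satisfies
\[
d_k^2(1-d_{k-1})+d_k-1=0 .
\]
This recurrence predicts that $1-d_k\sim\frac1{2k}$, in agreement with Theorem~\ref{thm:clique}.

Finally, Theorem~\ref{thm:clique} shows that the passage from the density Tur\'an problem to the ordinary one begins when $\ell-k$ is linear in $k$. It would be interesting to determine the asymptotic value of $k^{r-1}\bigl(1-d_{\lceil\alpha k\rceil}(K_k^{(r)})\bigr)$ as a function of $\alpha>1$, even for $r=2$.

\end{document}
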